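# Infinitely many stable single-round periodic orbits: a short proof by logarithmic differentiation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muni, McLachlan and Simpson found necessary conditions for a smooth planar map to have infinitely many stable single-round periodic orbits near a homoclinic orbit. The orbit must be a tangency. If the tangency is quadratic, the saddle eigenvalues must satisfy $|\lambda\sigma|=1$ and a global resonance must hold. We give a short self-contained proof. In logarithmic coordinates the derivative of the passage near the saddle tends to the identity, and the conditions then follow from one trace computation. We also prove their fourth necessary condition and their two existence theorems.

## 1. Statements and background

### Setting

We use the setting of [1]. Let $f:\mathbb R^2\to\mathbb R^2$ be $C^\infty$. On a bounded convex open neighbourhood $N$ of the origin, assume that

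$$f(x,y)=\big(\lambda x(1+xyF(x,y)),\ \sigma y(1+xyG(x,y))\big),\qquad 0<|\lambda|<1<|\sigma|, \tag{1}$$

with $F,G$ smooth on $\overline N$. Put $a_1=F(0,0)$ and $b_1=G(0,0)$.

The homoclinic orbit is given by $f^m(0,y^*)=(x^*,0)$, where $x^*,y^*>0$ and

$$(x^*,0),\ (\lambda x^*,0),\ (0,y^*/\sigma),\ (0,y^*/\sigma^2)\in N. \tag{2}$$

Write $f^m=(g,h)$ and $s=y-y^*$, and expand

$$\begin{aligned}
g&=x^*+c_1x+c_2s+O\big((|x|+|s|)^2\big),\\
h&=d_1x+d_2s+d_3x^2+d_4xs+d_5s^2+O\big((|x|+|s|)^3\big).
\end{aligned}\tag{3}$$

Let $N_\eta=\{(x,y)\in N:|xy|<\eta\}$. An *$\mathrm{SR}_k$-solution* is an orbit $z_j=(x_j,y_j)$ of period $k+m$ with $z_0,\dots,z_{k-1}\in N_\eta$. We suppress the dependence of $z_j$ on $k$ and put $\tau_k=\operatorname{tr}Df^{k+m}(z_k)$.

A *single-round family* consists of $\mathrm{SR}_k$-solutions, for infinitely many $k$, that approach the given homoclinic orbit:

$$z_0\to(x^*,0),\qquad z_k\to(0,y^*). \tag{4}$$

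This is the standing convention of [1]. The theorems there display the first limit, and the proofs use both. Section 5.1 shows that the second limit only specifies which homoclinic orbit is meant, and that it is automatic when $f$ is injective.

### The theorems

**Theorem A (necessary conditions).** *There is $\eta>0$ with the following property. Suppose that $f$ has a single-round family of stable solutions or, more generally, a single-round family with bounded traces $\tau_k$. Then:*

1. *$d_2=0$.*
2. *If $d_1d_5\neq0$, then $|\lambda\sigma|=1$, and $d_1x^*/y^*=(\lambda\sigma)^k$ for all large $k$ in the family. In particular $|d_1|=y^*/x^*$, with $d_1=y^*/x^*$ when $\lambda\sigma=1$.*
3. *If $d_1d_5\ne0$ and $\lambda\sigma=1$, then $a_1+b_1=0$.*

Parts 1 and 2 contain the main theorem of [1], its Theorem 1. That theorem assumes $c_1d_2-c_2d_1\neq0$, which gives $d_1\ne0$ once $d_2=0$. Part 3 contains Theorem 2 of [1].

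**Theorem B (sufficient conditions).** *Suppose that $|\lambda\sigma|=1$, $F+G=O(xy)$ on $N$, $d_2=0$, $d_5\neq0$ and $|d_1|=y^*/x^*$. Suppose also that*

$$\Delta:=\Big(1-\frac{c_2y^*}{x^*}-\frac{d_4y^*}{d_1}\Big)^2-4d_5\big(d_3x^{*2}+c_1d_1x^*\big)>0,
\qquad -1<\frac{c_2y^*}{x^*}<1-\frac{\sqrt\Delta}{2}.$$

*Then for every $\eta>0$ and all large $k$ with $(\lambda\sigma)^k=d_1x^*/y^*$, the map $f$ has an asymptotically stable $\mathrm{SR}_k$-solution and a saddle $\mathrm{SR}_k$-solution.*

This contains Theorem 3 of [1], where $\lambda\sigma=1$, $F$ and $G$ are functions of $xy$, and $a_1+b_1=0$. It also contains Theorem 4 of [1], where $\lambda\sigma=-1$ and $F,G=O(xy)$.

### Previous proofs

The study of single-round orbits near a tangency goes back to Gavrilov and Shilnikov [4]. Global resonance was discovered for area-preserving maps by Gonchenko and Shilnikov [5]. The standard method in that setting writes the local iterates in cross-form, estimates the remainders and their derivatives, and rescales the return map to a Hénon map; see [6].

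For general smooth maps the results are due to Muni, McLachlan and Simpson [1]; see also the sequel [2] and the thesis [3]. I know of no proof of their main theorem by a different method. Their proof uses five lemmas, three of them proved by induction, to estimate the orbit and each of the four entries of the derivative of the local passage. It then matches asymptotic expansions of the periodic point. The estimates assume $|\lambda\sigma|\le1$, and the other case is referred to $f^{-1}$. Theorems 2–4 of [1] need a further, finer expansion of the local iterates, whose proof is given in [2].

### What is new

The contribution is the proof, which makes two simplifications.

* We differentiate in the coordinates $(\log|x|,\log|y|)$. The derivative of (1) becomes $I+O(xy)$ for all $\lambda$ and $\sigma$. The five lemmas reduce to the fact that a product of $n$ factors $I+O(\varepsilon)$ is $I+O(n\varepsilon)$.
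* For Theorem A we do not solve for the periodic point. We compute how $xy$ changes during the local passage and during the excursion. Around a periodic orbit the two changes must cancel.

The proof has no case distinction on the size or sign of $\lambda\sigma$. It does not need local invertibility, and part 2 extends to tangencies of any finite order (Section 5.2).

The idea of testing stability by the trace comes from [1], as does the limiting quadratic equation in Section 4. Logarithmic charts near a saddle are a classical device; see [7], and [8] for a recent use for maps.

Besides calculus we use two textbook facts.

* *Linearised stability.* A periodic orbit is asymptotically stable if all its multipliers have modulus less than $1$, and unstable if one has modulus greater than $1$. In particular, stable solutions have $|\tau_k|\le2$.
* *The Poincaré–Miranda theorem* [9], needed only for Theorem B. A continuous map from a rectangle to $\mathbb R^2$ has a zero if its first component has opposite signs on the left and right sides, and its second has opposite signs on the top and bottom.

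## 2. The logarithmic Jacobian

**Normalisation.** Scale the axes so that $x^*=y^*=1$. This multiplies $F$ and $G$ by $x^*y^*$, leaves $c_1$, $d_2$ and $\Delta$ unchanged, and replaces $c_2,d_1,d_3,d_4,d_5$ by

$$c_2y^*/x^*,\quad d_1x^*/y^*,\quad d_3x^{*2}/y^*,\quad d_4x^*,\quad d_5y^*.$$

So it suffices to prove both theorems when $x^*=y^*=1$.

Fix $\theta$ with $\max(|\lambda|,|\sigma|^{-1})<\theta<1$. Take $\eta$ so small that on $N_\eta$

$$|xyF|,\ |xyG|\le\tfrac12,\qquad |\lambda(1+xyF)|\le\theta,\qquad |\sigma(1+xyG)|\ge\theta^{-1}. \tag{5}$$

Decreasing $\eta$ only strengthens Theorem B. Along any orbit we write $w_j=x_jy_j$.

For a map $T$ and a point $z$ such that $z$ and $Tz$ lie off the axes, define

$$LT(z)=\operatorname{diag}(Tz)^{-1}\,DT(z)\,\operatorname{diag}(z).$$

This is the Jacobian of $T$ in the coordinates $(\log|x|,\log|y|)$. It obeys the chain rule, and at a fixed point it is similar to $DT$.

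**Lemma.** *Let $z_j=f^j(z_0)$. If $z_j\in N_\eta$ and $0<|w_j|\le\varepsilon\le1/n$ for $0\le j<n$, then*

$$x_n=\lambda^nx_0\big(1+O(n\varepsilon)\big),\qquad y_n=\sigma^ny_0\big(1+O(n\varepsilon)\big),\qquad Lf^n(z_0)=I+O(n\varepsilon),$$

*with constants independent of $n$, $\varepsilon$ and the orbit.*

*Proof.* Logarithmic differentiation of (1) gives

$$Lf=I+xy\begin{pmatrix}\dfrac{F+xF_x}{1+xyF}&\dfrac{F+yF_y}{1+xyF}\\[3mm]\dfrac{G+xG_x}{1+xyG}&\dfrac{G+yG_y}{1+xyG}\end{pmatrix}=I+O(xy).$$

Thus each of $x_n/(\lambda^nx_0)$, $y_n/(\sigma^ny_0)$ and $Lf^n(z_0)$ is a product of $n$ factors within $C\varepsilon$ of the identity, for a fixed $C$. Such a product is within $(1+C\varepsilon)^n-1=O(n\varepsilon)$ of the identity. ∎

## 3. Proof of Theorem A

All estimates are for $k\to\infty$ along the family. By (4), $x_0\to1$, $y_k\to1$ and

$$r:=|x_k|+|y_0|\to0.$$

**The local passage.** Since $x_0\ne0$ and $y_k\neq0$, (5) gives

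$$0<|x_j|\le\theta^j|x_0|,\qquad 0<|y_j|\le\theta^{k-j}|y_k|\qquad(0\le j\le k). \tag{6}$$

Hence $w_j=O(\theta^k)$, and the Lemma yields

$$Lf^k(z_0)=I+o(1),\qquad \frac{w_k}{w_0}=(\lambda\sigma)^k\big(1+o(1)\big). \tag{7}$$

**Part 1.** Since $f^m(z_k)=z_0$, the matrix $Df^{k+m}(z_k)$ is similar to

$$Lf^k(z_0)\,Lf^m(z_k)=\big(I+o(1)\big)\begin{pmatrix}x_kg_x/x_0&y_kg_y/x_0\\ x_kh_x/y_0&y_kh_y/y_0\end{pmatrix}, \tag{8}$$

where the derivatives are taken at $z_k$. The top row of the last matrix is bounded, and its lower left entry is $O(x_k/y_0)$. Taking the trace and multiplying by $y_0$ gives

$$y_0\tau_k=\big(1+o(1)\big)h_y(z_k)+O(r).$$

As $\tau_k$ is bounded,

$$h_y(z_k)=O(r). \tag{9}$$

Letting $k\to\infty$ gives $d_2=0$.

**Part 2.** Put $s=y_k-1$, so that $s\to0$. We have $h_y(z_k)=2d_5s+O(|x_k|+s^2)$ with $d_5\ne0$, so (9) gives $s=O(r)$. Then (3) gives

$$y_k=1+O(r),\qquad x_0=g(z_k)=1+O(r),\qquad y_0=h(z_k)=d_1x_k+O(r^2).$$

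The last relation shows that $r\le(1+|d_1|)|x_k|+O(r^2)$, and hence $r=O(x_k)$. Therefore

$$\frac{w_0}{w_k}=\frac{x_0}{y_k}\cdot\frac{y_0}{x_k}=d_1+O(x_k). \tag{10}$$

Comparing with (7), we find that $(\lambda\sigma)^{-k}\to d_1$. This limit is finite and nonzero, so $|\lambda\sigma|=1$. The powers are then $\pm1$, so $(\lambda\sigma)^k=d_1$ for all large $k$ in the family.

This completes the proof of the main theorem of [1].

**Part 3.** Put $H=F+G+xyFG$. Multiplying the two components of (1) gives

$$w_{j+1}=\lambda\sigma\,w_j\big(1+w_jH(z_j)\big). \tag{11}$$

Now $\lambda\sigma=d_1=1$. Since $x_k=w_k/y_k=O(w_0)$, equation (10) gives $w_k-w_0=O(w_0^2)$. Summing the differences $w_{j+1}-w_j$ in (11), we obtain

$$\sum_{j=0}^{k-1}\Big(\frac{w_j}{w_0}\Big)^2H(z_j)=\frac{w_k-w_0}{w_0^2}=O(1).$$

By the Lemma, $w_j/w_0=1+O(k\theta^k)$. By (6), $H(z_j)=a_1+b_1+O(\theta^j+\theta^{k-j})$. So the sum equals $k(a_1+b_1)+O(1)$, which forces $a_1+b_1=0$. ∎

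## 4. Proof of Theorem B

Let $k\to\infty$ through values with $(\lambda\sigma)^k=d_1=\pm1$. For these $k$ we have $d_1\lambda^k=\sigma^{-k}$. We will find a point near $(0,1)$ at which $x$ and $xy$ both return to their initial values after $k+m$ steps.

**The limiting problem.** Define

$$Q(v)=c_1+(c_2-1)v+\frac{d_3+d_4v+d_5v^2}{d_1},\qquad
M(v)=\begin{pmatrix}0&c_2\\1&(d_4+2d_5v)/d_1\end{pmatrix}.$$

The quadratic $Q$ has discriminant $\Delta$, so it has two real roots $v_\pm$, with $Q'(v_\pm)=\pm\sqrt\Delta$. The matrix $M(v)$ has determinant $-c_2$ and trace $1-c_2+Q'(v)$. The characteristic polynomial $p_\pm$ of $M(v_\pm)$ therefore satisfies

$$|p_\pm(0)|=|c_2|<1,\qquad p_\pm(-1)=2-2c_2\pm\sqrt\Delta>0,\qquad p_\pm(1)=\mp\sqrt\Delta.$$

Thus $M(v_-)$ has both eigenvalues inside the unit circle, while $M(v_+)$ has one in $(-1,1)$ and one in $(1,\infty)$.

Fix either root $v_*$. Let $K$ be the convex hull of the origin and the four points (2). It is a compact subset of $N$ containing $(\lambda^n,0)$ for $n\ge0$ and $(0,\sigma^{-n})$ for $n\ge1$. Choose $0<\delta\le\frac12$ so small that:

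* the $2\delta$-neighbourhood of $K$ lies in $N$;
* $Q(v_*-\delta)$ and $Q(v_*+\delta)$ have opposite signs;
* $M(v)$ has no eigenvalue on the unit circle for $|v-v_*|\le\delta$.

For $(u,v)$ in the square $R=\{|u-1|\le\delta,\ |v-v_*|\le\delta\}$, set

$$x=\lambda^ku,\qquad y=1+xv,\qquad w=xy,\qquad z_j=f^{m+j}(x,y).$$

All estimates below are uniform on $R$.

**The excursion.** By (3),

$$x_0=1+(c_1+c_2v)x+O(x^2),\qquad y_0=d_1x+(d_3+d_4v+d_5v^2)x^2+O(x^3). \tag{12}$$

Multiplying these and dividing by $w=x(1+xv)$ gives

$$w_0/w=d_1\big(1+xQ(v)+O(x^2)\big). \tag{13}$$

**The local passage.** We claim that, for large $k$, we have $z_j\in N_\eta$ and $0<|w_j|\le2|\lambda|^k$ for all $j<k$. Suppose this holds for all $j<n$, where $0\le n\le k$. Then (12) and the Lemma (or (12) alone, if $n=0$) give

$$x_n=\lambda^n\big(1+o(1)\big),\qquad y_n=\sigma^{n-k}u\big(1+o(1)\big), \tag{14}$$

uniformly in $n$. Hence $0<|w_n|\le2|\lambda|^k<\eta$. If $n\le k/2$, then $z_n$ is within $o(1)$ of $(\lambda^n,0)\in K$. If $k/2<n<k$, then $z_n$ is within $\delta+o(1)$ of $(0,\sigma^{n-k})\in K$. In both cases $z_n\in N_\eta$. The claim follows by induction, and so does (14) for $n=k$.

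**Closing the orbit.** By hypothesis $H=O(xy)$, so (11) gives $w_k/w_0=d_1\big(1+O(kx^2)\big)$. Combining this with (13) and (14), we obtain

$$\Big(\frac{x_k-x}{\lambda^k},\ \frac{w_k-w}{xw}\Big)\longrightarrow\big(1-u,\ Q(v)\big)\qquad\text{uniformly on }R.$$

The left side is continuous in $(u,v)$. By the Poincaré–Miranda theorem it has a zero in $R$ for all large $k$. At that zero $x_k=x$ and $w_k=w$, so $z_k=(x,y)$ is a fixed point of $f^{k+m}$.

By (5), the numbers $|y_0|,\dots,|y_k|$ increase strictly. The least period therefore exceeds $k$ and divides $k+m$, so it equals $k+m$ once $k\ge m$. We have found an $\mathrm{SR}_k$-solution.

**Stability.** The Lemma gives $Lf^k(z_0)=I+o(1)$, so (8) applies to this orbit. By (12) and

$$h_y(z_k)=(d_4+2d_5v)x+O(x^2),$$

the matrix (8) equals $M(v)+o(1)$. By the choice of $\delta$ and compactness, for large $k$ it has as many eigenvalues inside and outside the unit circle as $M(v_*)$. So $v_*=v_-$ gives an asymptotically stable solution, and $v_*=v_+$ gives a saddle. ∎

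## 5. Two remarks

### 5.1. The convergence hypothesis

Suppose that only the first limit in (4) is assumed. The points $z_k$ lie in the bounded set $f(N)$, and $|x_k|\le\theta^k|x_0|\to0$. Every limit point of $z_k$ is therefore a point $(0,\bar y)$ with $f^m(0,\bar y)=(x^*,0)$. In particular $\bar y\ne0$.

If $f$ is injective, this forces $\bar y=y^*$, so the second limit in (4) holds. The same is true if the solutions accumulate only on the closure of the given homoclinic orbit, because that closure contains just one $f^m$-preimage of $(x^*,0)$.

In general, Section 3 applies along a subsequence with $\bar y$ in place of $y^*$ and with (3) expanded at $(0,\bar y)$, since it uses neither (2) nor the sign of $y^*$. So the first limit alone gives Theorem A for whichever homoclinic orbit the solutions follow.

The conclusion can fail at a different preimage of $(x^*,0)$. Take $N=(-2,2)\times(-\frac34,\frac34)$, $m=x^*=y^*=1$, and any smooth map with

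$$f(x,y)=\begin{cases}(1+x,\ y-1),&y\ge\frac78,\\ (x/2,\ 2y),&|y|\le\frac34,\\ \big(1+\frac12(y+1),\ -x+(y+1)^2\big),&y\le-\frac78.\end{cases}$$

For large $k$, the points $z_j=(2^{-j},-2^{j-k})$, $0\le j\le k$, form an $\mathrm{SR}_k$-solution, and $z_0\to(1,0)$. The return matrix has trace $0$ and determinant $\frac12$, so the solution is asymptotically stable. These solutions leave $N$ near $(0,-1)$, while $d_2=1$ at $(0,1)$. Theorem 1 of [1] must therefore be read with the convention (4), as it is in its original proof.

### 5.2. Tangencies of higher order

The extension to cubic and higher-order tangencies is raised at the end of [1]. *Part 2 of Theorem A holds for a tangency of any finite order with $d_1\ne0$.*

To see this, normalise as before and suppose that $\varphi(s)=h(0,1+s)$ has a zero of finite order at $0$. Then $\varphi(s)=O(s\varphi'(s))$. For $s=y_k-1$, estimate (9) gives $\varphi'(s)=h_y(z_k)+O(x_k)=O(r)$, so $\varphi(s)=o(r)$. Hence

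$$y_0=\varphi(s)+\big(d_1+o(1)\big)x_k=d_1x_k+o(r).$$

As before, $r=O(x_k)$ and $w_0/w_k\to d_1$. Comparison with (7) finishes the proof.
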